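\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\meff}{m_{\mathrm{eff}}}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}

\begin{document}

\title[Geometric series approach for the energy-momentum relation]
{Geometric series approach for the energy-momentum relation of the Fr\"ohlich polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}
{\small
{\bf Abstract.}
We give a short proof of Polzer's theorem on the Fr\"ohlich polaron: the energy is a non-decreasing concave function of the squared momentum, both properties are strict below the essential spectrum, and there is no ground state beyond the critical momentum. A parity argument shows that the perturbation series for the self-energy converges at every energy below the spectrum, whatever the coupling. This makes path integrals, Dyson expansions and renewal equations unnecessary.
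}
\end{quote}

\section{Introduction and results}

An electron coupled to the optical phonons of a polar crystal is described, at total momentum $P\in\R^3$, by the Hamiltonian
\[
 H(P)=H_0(P)+V,\qquad H_0(P)=\tfrac12|P-P_f|^2+\mathbf N,\qquad V=a(v)+a^*(v)
\]
on the bosonic Fock space over $L^2(\R^3)$. The operators $\mathbf N$ and $P_f$ are the number and the momentum of the phonons, $v(k)=\sqrt{\alpha/(2\pi^2)}\,|k|^{-1}$ with a fixed $\alpha>0$, and the sum is a sum of quadratic forms. We write $\Omega$ for the vacuum. By rotation invariance, the energy-momentum relation
\[
 E(P)\coloneqq\inf\operatorname{spec}H(P)
\]
depends only on $|P|$, so we also regard it as a function on $[0,\infty)$. The effective mass is defined by
\begin{equation}\label{eq:mass}
 \frac1{2\meff}=\lim_{P\downarrow0}\frac{E(P)-E(0)}{P^2}.
\end{equation}
The existence of this limit will come out of the proof.

The only result on the polaron that we use without proof is the location of the essential spectrum \cite{Sp88}, \cite[Lemma~1.1]{LMM23}:
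\begin{equation}\label{eq:ess}
 \inf\operatorname{ess\,spec}H(P)=E(0)+1\qquad\text{for all }P\in\R^3.
\end{equation}
It implies that $E\le E(0)+1$, and that $H(P)$ has a ground state if $|P|$ belongs to
\[
 \mathcal I_0\coloneqq\{P\in[0,\infty):\,E(P)<E(0)+1\}.
\]

Lampart, Mitrouskas and My\'sliwy \cite{LMM23} showed that the origin is the only global minimum of $E$. Polzer \cite[Theorem~1]{Po23} determined the shape of $E$ at all momenta in the theorem below. Desio and Seiringer \cite{DS26} found a second proof of strict concavity, which covers a larger class of models, and quantitative lower bounds on $E$ followed in \cite{Po26}. Using part (i) of the theorem, Schmidt \cite{Sc26} recently showed that $\mathcal I_0$ is bounded for every $\alpha$, which had been known for small $\alpha$ \cite{Da17}. Our aim is a simpler proof of all three parts.

\begin{thrm}[Polzer]\label{thm:main}
Let $\alpha>0$.
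\begin{enumerate}[label=(\roman*)]
 \item The function $E$ is non-decreasing on $[0,\infty)$. The set $\mathcal I_0$ is an interval, on which $E$ increases strictly.
 \item The function $x\mapsto E(\sqrt x)$ is concave on $[0,\infty)$ and strictly concave on $\mathcal J\coloneqq\{P^2:P\in\mathcal I_0\}$, an interval that contains $\mathcal I_0$. Moreover,
 \[
  E(P)-E(0)<\frac{P^2}{2\meff}\qquad\text{for all }P>0,
 \]
 and consequently $[0,\sqrt{2\meff}\,]\subset\mathcal I_0$.
 \item If $|P|\notin\operatorname{cl}(\mathcal I_0)$, that is, if $|P|>P_c\coloneqq\sup\mathcal I_0$, then
 \[
  \lim_{\lambda\uparrow E(P)}\langle\Omega,(H(P)-\lambda)^{-1}\Omega\rangle
  \le\frac{2}{|P|^2-P_c^2}<\infty,
 \]
 and $H(P)$ has no ground state.
\end{enumerate}
\end{thrm}

The earlier proofs pass through a renewal equation for $T\mapsto\langle\Omega,e^{-TH(P)}\Omega\rangle$. In \cite{Po23} it is derived from the Feynman--Kac formula and the regeneration of a birth and death process introduced by Mukherjee and Varadhan \cite{MV20}. In \cite{DS26} it is derived from a Dyson expansion for form-bounded perturbations, which is constructed by contour integration of a Neumann series and then sorted by Dyck paths and Wick pairings. Both proofs also quote a Perron--Frobenius theorem \cite{Mi10}.

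We work at a real energy $\lambda<E(P)$ and never introduce the semigroup of $H(P)$. The point is that $H_0(P)+V$ and $H_0(P)-V$ are unitarily equivalent. Both therefore lie strictly above $\lambda$, and so $V$ has form bound less than one relative to $H_0(P)-\lambda$. Hence a single geometric series computes the vacuum expectation of the resolvent all the way up to $E(P)$. Each term of the series arises from the previous one by operations that preserve mixtures of Gaussians. This gives
\begin{equation}\label{eq:rep}
 \frac1{\langle\Omega,(H(P)-\lambda)^{-1}\Omega\rangle}
 =\frac{|P|^2}2-\lambda-\int e^{\lambda t-|P|^2s}\,\mu(\dd s\,\dd t)
\end{equation}
with a positive measure $\mu$. The theorem then follows because the exponential function is increasing and strictly convex.

What is new here is the direct route to \eqref{eq:rep}. The identity itself is a variant of \cite[Proposition~3]{Po23}, and our two corollaries adapt the way that proposition is used there. The series is the Brillouin--Wigner expansion of the Schur complement with respect to $\Omega$, and the argument for its convergence is a form of the Birman--Schwinger principle. Schur complements were applied to the weakly coupled polaron in \cite{Da17,Se23}. Writing the interaction as a mixture of Gaussians goes back to \cite{MV20}, and we integrate out one phonon momentum at a time as in \cite{DS26}.

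\section{Proof of Theorem \ref{thm:main}}

A Fock vector is a sequence $\psi=(\psi_n)_{n\ge0}$ of symmetric functions of $k_1,\dots,k_n\in\R^3$. The operator $H_0(P)$ multiplies $\psi_n$ by $\frac12|P-k_1-\dots-k_n|^2+n$, and its form domain $\mathcal Q$ does not depend on $P$. The interaction acts by
\begin{equation}\label{eq:V}
\begin{split}
 (V\psi)_n(k_1,\dots,k_n)={}&\sqrt{n+1}\int v(k)\,\psi_{n+1}(k_1,\dots,k_n,k)\,\dd k\\
 &+\frac1{\sqrt n}\sum_{j=1}^n v(k_j)\,\psi_{n-1}(k_1,\dots,\widehat{k_j},\dots,k_n),
\end{split}
\end{equation}
where the hat marks an omitted variable and the second term is absent for $n=0$.

We recall why this defines $H(P)$. For $M>0$ let
\[
 C_M\coloneqq\sup_{p\in\R^3}\int\frac{v(k)^2}{M+|p-k|^2/2}\,\dd k.
\]
This is finite since $v^2\in L^1+L^2$, and $C_M=C_1M^{-1/2}$ by scaling. The Cauchy--Schwarz inequality gives, for $\psi\in\mathcal Q$,
\begin{equation}\label{eq:form}
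\begin{split}
 |\langle\psi,V\psi\rangle|
 &\le2C_M^{1/2}\,\big\|(\mathbf N+1)^{1/2}\psi\big\|\,
   \big\|(M+\tfrac12|P-P_f|^2)^{1/2}\psi\big\|\\
 &\le C_M^{1/2}\,\langle\psi,(H_0(P)+M+1)\psi\rangle.
\end{split}
\end{equation}
Thus $V$ is infinitesimally form-bounded, and the forms $H_0(P)\pm V$ are closed and bounded below on $\mathcal Q$. Applying \eqref{eq:form} to $|\varphi|+|\psi|$ shows that the sums and integrals in $\langle\varphi,V\psi\rangle$ converge absolutely for all $\varphi,\psi\in\mathcal Q$. Equations involving $V\psi$ may therefore be read either weakly on $\mathcal Q$ or pointwise almost everywhere.

The unitary $(-1)^{\mathbf N}$ fixes $\Omega$, commutes with $H_0(P)$ and transforms $V$ into $-V$. We may thus take
\[
 H(P)=H_0(P)-V
\]
from now on. Averaging the two inequalities $H_0(P)\pm V\ge E(P)$ gives $H_0(P)\ge E(P)$. Finally, let $\Pi$ be the map that replaces the component $\psi_0$ by zero.

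\begin{prop}\label{prop:series}
Let $P\in\R^3$ and $\lambda<E(P)$, and set $K\coloneqq\Pi(H_0(P)-\lambda)^{-1}V$. Then
\begin{equation}\label{eq:series}
 \frac1{\langle\Omega,(H(P)-\lambda)^{-1}\Omega\rangle}
 =\frac{|P|^2}2-\lambda-\sum_{m=1}^\infty\langle\Omega,VK^m\Omega\rangle.
\end{equation}
\end{prop}

\begin{proof}
Put $A\coloneqq H_0(P)-\lambda$. As $A\ge E(P)-\lambda>0$, the inner product $\langle\varphi,A\psi\rangle$ makes $\mathcal Q$ a Hilbert space. By the definition of $E(P)$ and by \eqref{eq:form},
\[
 A-V\ge E(P)-\lambda>0\qquad\text{and}\qquad A-V\ge\tfrac12A-c
\]
for some $c>0$. The convex combination in which the constants cancel reads $A-V\ge\delta A$, with $\delta\in(0,1)$. Conjugating with $(-1)^{\mathbf N}$ gives $A+V\ge\delta A$ as well, so
\[
 \pm V\le(1-\delta)A.
\]
In the Hilbert space $\mathcal Q$, the symmetric form $V$ is represented by the operator $A^{-1}V$, and $\Pi$ is an orthogonal projection. Hence $K$ has norm at most $1-\delta$ there, and $\psi\coloneqq\sum_{m\ge0}K^m\Omega$ converges in $\mathcal Q$.

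The equation $\psi=\Omega+K\psi$ says that $\psi_0=1$ and that $(A\psi)_n=(V\psi)_n$ for $n\ge1$. In other words,
\[
 (H(P)-\lambda)\psi=\big(\tfrac12|P|^2-\lambda-\langle\Omega,V\psi\rangle\big)\,\Omega.
\]
Apply $(H(P)-\lambda)^{-1}$ and take the inner product with $\Omega$. Since $\psi_0=1$ and $\langle\Omega,V\Omega\rangle=0$, this gives \eqref{eq:series}.
\end{proof}

\begin{prop}\label{prop:mixture}
There is a positive Borel measure $\mu$ on $[0,\infty)^2$, not concentrated on any line, such that \eqref{eq:rep} holds for all $P\in\R^3$ and $\lambda<E(P)$.
\end{prop}

\begin{proof}
Write $k_0\coloneqq P$. Call a $[0,\infty]$-valued function of $(\lambda,k_0,\dots,k_n)$ a \emph{mixture} if it is an integral, over some $\sigma$-finite measure space, of functions
\[
 \exp\Big(\lambda t-\sum_{i,j=0}^nq_{ij}\,k_i\cdot k_j\Big)
\]
with $t\ge0$ and $(q_{ij})$ a real positive semidefinite matrix. Countable sums, positive multiples and finite products of mixtures are mixtures, and a mixture remains one when regarded as a function of additional momenta.

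If $g$ is a mixture in $(\lambda,k_0,\dots,k_n)$ with $n\ge1$, then $\int v(k_n)^2g\,\dd k_n$ is a mixture in $(\lambda,k_0,\dots,k_{n-1})$. Indeed, inserting $|k_n|^{-2}=\int_0^\infty e^{-u|k_n|^2}\dd u$ adds $u>0$ to $q_{nn}$, and for $q_{nn}>0$ completing the square gives
\[
 \int e^{-\sum_{i,j\le n}q_{ij}k_i\cdot k_j}\,\dd k_n
 =\Big(\frac{\pi}{q_{nn}}\Big)^{3/2}e^{-\sum_{i,j<n}q'_{ij}k_i\cdot k_j}
\]
with the positive semidefinite matrix $q'_{ij}=q_{ij}-q_{in}q_{jn}/q_{nn}$. All integrands are non-negative, so the order of integration is irrelevant.

Now consider families of sequences $\psi$, indexed by $P\in\R^3$ and $\lambda<E(P)$, of the form
\[
 \psi_n=v(k_1)\cdots v(k_n)\,g_n(\lambda,k_0,\dots,k_n)
 \qquad\text{with mixtures }g_n.
\]
This class contains $\Omega$ and is preserved by $\Pi$. It is preserved by $V$, by \eqref{eq:V} and the previous paragraph. It is also preserved by $(H_0(P)-\lambda)^{-1}$, which multiplies $g_n$ by the mixture
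\[
 \int_0^\infty e^{\lambda t-t|k_0-k_1-\dots-k_n|^2/2}\,e^{-nt}\,\dd t.
\]
Hence it contains $VK^m\Omega$ for every $m$. Taking the components with $n=0$, we see that the series in \eqref{eq:series} is a mixture in $(\lambda,P)$. This is \eqref{eq:rep}, with $s=q_{00}$.

The term with $m=1$ is
\[
 \int\frac{v(k)^2\,\dd k}{\frac12|P-k|^2+1-\lambda}
 =\frac{\alpha}{2\sqrt\pi}\int_0^\infty\!\!\int_0^\infty
 \exp\Big(\lambda t-\frac{ut}{2u+t}|P|^2\Big)\frac{e^{-t}\,\dd u\,\dd t}{(u+t/2)^{3/2}}.
\]
The substitution $s=ut/(2u+t)$ shows that its contribution to $\mu$ has a positive density on $\{0<s<t/2\}$. So $\mu$ is not concentrated on a line.
\end{proof}

For $x\ge0$ and $\lambda\in\R$ we set $h(x)\coloneqq E(\sqrt x)$ and
\[
 F(x,\lambda)\coloneqq\frac x2-\lambda-\int e^{\lambda t-xs}\,\mu(\dd s\,\dd t)\in[-\infty,\infty).
\]
Then $F(x,\lambda)-x/2$ is non-decreasing in $x$ and non-increasing in $\lambda$. By \eqref{eq:rep} and monotone convergence, we have for $x=|P|^2$
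\begin{equation}\label{eq:limit}
 F(x,h(x))=\lim_{\lambda\uparrow E(P)}\frac1{\langle\Omega,(H(P)-\lambda)^{-1}\Omega\rangle}\ge0.
\end{equation}
Recall also that $h\le E(0)+1$, with equality exactly outside $\mathcal J$. The next proposition is the small part of the usual Perron--Frobenius argument (compare \cite{Mi10}) that we need.

\begin{prop}\label{prop:zero}
Let $x=|P|^2$. If $H(P)$ has a ground state, and in particular if $x\in\mathcal J$, then $F(x,h(x))=0$.
\end{prop}

\begin{proof}
Let $\psi$ be a normalized ground state. Since $v>0$, replacing $\psi$ by $|\psi|$ does not raise the energy, so we may assume $\psi\ge0$. If $\psi_n=0$, the eigenvalue equation $(H_0(P)-E(P))\psi=V\psi$ gives $(V\psi)_n=0$, and then $\psi_{n+1}=0$ by \eqref{eq:V}. As $\psi\ne0$, it follows that $\psi_0>0$. The spectral theorem gives
\[
 \langle\Omega,(H(P)-\lambda)^{-1}\Omega\rangle\ge\frac{\psi_0^2}{E(P)-\lambda}
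\]
for $\lambda<E(P)$, so the limit in \eqref{eq:limit} is zero.
\end{proof}

\begin{cor}\label{cor:monotone}
Parts (i) and (iii) of Theorem \ref{thm:main} hold.
\end{cor}

\begin{proof}
Suppose that $0\le x<y$ and $h(y)\le h(x)$. By the monotonicity properties of $F$ and by \eqref{eq:limit},
\begin{equation}\label{eq:gain}
 F(y,h(y))\ge F(x,h(x))+\frac{y-x}2\ge\frac{y-x}2>0.
\end{equation}
Proposition \ref{prop:zero} shows that $y\notin\mathcal J$, and so $h(y)=E(0)+1\ge h(x)$. We conclude that $h(x)\le h(y)$ whenever $x<y$, with strict inequality if $y\in\mathcal J$. This proves (i).

Now let $y=|P|^2>P_c^2$. For $P_c^2<x<y$ we have $h(x)=h(y)=E(0)+1$, so \eqref{eq:gain} applies. Letting $x\downarrow P_c^2$ gives $F(y,h(y))\ge(|P|^2-P_c^2)/2>0$. By \eqref{eq:limit} this is the bound in (iii), and by Proposition \ref{prop:zero} it rules out a ground state.
\end{proof}

\begin{cor}\label{cor:concave}
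Part (ii) of Theorem \ref{thm:main} holds.
\end{cor}

\begin{proof}
Let $0\le x<y$ and $0<\beta<1$, and put
\[
 z\coloneqq\beta x+(1-\beta)y,\qquad \ell\coloneqq\beta h(x)+(1-\beta)h(y).
\]
The exponents $h(x)t-xs$ and $h(y)t-ys$ agree only on a line in the $(s,t)$-plane, and their exponentials are $\mu$-integrable by \eqref{eq:limit}. Since $\mu$ is not concentrated on that line, strict convexity of the exponential function gives
\[
 F(z,\ell)>\beta F(x,h(x))+(1-\beta)F(y,h(y))\ge0.
\]
If $z\in\mathcal J$, then $F(z,h(z))=0<F(z,\ell)$, which forces $h(z)>\ell$. If $z\notin\mathcal J$, then $h(z)=E(0)+1\ge\ell$. Thus $h$ is concave on $[0,\infty)$ and strictly concave on $\mathcal J$.

The form identity $H(P)+H(-P)=2H(0)+|P|^2$ gives $E(P)\le E(0)+|P|^2/2$. Hence the interval $\mathcal I_0$ contains $[0,1]$, and so $[0,1]\subset\mathcal I_0\subset\mathcal J$. The quotient $(h(y)-h(0))/y$ is positive by (i), non-increasing by concavity, and at most $1/2$. The limit \eqref{eq:mass} therefore exists, and $1\le\meff<\infty$. Given any $y>0$, choose $z\in\mathcal J\cap(0,y)$. The inequality $h(z)>\ell$ with $x=0$ yields
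\[
 \frac{h(y)-h(0)}y<\frac{h(z)-h(0)}z\le\frac1{2\meff}.
\]
With $y=P^2$ this is the bound in (ii). For $0<P\le\sqrt{2\meff}$ it gives $E(P)<E(0)+1$, that is, $P\in\mathcal I_0$.
\end{proof}

\begin{thebibliography}{LMM23}

\bibitem[Da17]{Da17}
J.~Dahlb{\ae}k, \emph{Spectral analysis of large particle systems}, PhD thesis, Aarhus University, 2017.

\bibitem[DS26]{DS26}
D.~Desio and R.~Seiringer, \emph{Dyson expansion for form-bounded perturbations and applications to the polaron problem}, Lett. Math. Phys. \textbf{116} (2026), no.~4; arXiv:2512.13443.

\bibitem[LMM23]{LMM23}
J.~Lampart, D.~Mitrouskas and K.~My\'sliwy, \emph{On the global minimum of the energy-momentum relation for the polaron}, Math. Phys. Anal. Geom. \textbf{26} (2023), Article 17.

\bibitem[Mi10]{Mi10}
T.~Miyao, \emph{Nondegeneracy of ground states in nonrelativistic quantum field theory}, J. Operator Theory \textbf{64} (2010), 207--241.

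\bibitem[MV20]{MV20}
C.~Mukherjee and S.~R.~S.~Varadhan, \emph{Identification of the polaron measure I: Fixed coupling regime and the central limit theorem for large times}, Comm. Pure Appl. Math. \textbf{73} (2020), 350--383.

\bibitem[Po23]{Po23}
S.~Polzer, \emph{Renewal approach for the energy-momentum relation of the Fr\"ohlich polaron}, Lett. Math. Phys. \textbf{113} (2023); arXiv:2206.14425.

\bibitem[Po26]{Po26}
S.~Polzer, \emph{Lower bound on the energy-momentum relation of the polaron}, preprint (2026), arXiv:2607.05286.

\bibitem[Sc26]{Sc26}
T.~Schmidt, \emph{The Fr\"ohlich polaron at large total momentum in $d=3$}, preprint (2026), arXiv:2610.16081.

\bibitem[Se23]{Se23}
R.~Seiringer, \emph{Absence of excited eigenvalues for Fr\"ohlich type polaron models at weak coupling}, J. Spectr. Theory \textbf{13} (2023), 1045--1055.

\bibitem[Sp88]{Sp88}
H.~Spohn, \emph{The polaron at large total momentum}, J. Phys. A \textbf{21} (1988), 1199--1211.

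\end{thebibliography}

\end{document}
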